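\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\te}{{\tilde\varepsilon}}
\newcommand{\lte}{{|\log\tilde\varepsilon|}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\me}{m_\varepsilon}
\newcommand{\la}{\ell_\alpha}
\newcommand{\np}{\nabla^\perp}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Segregated condensates in rotation]{A short proof of the energy
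expansion for segregated two component condensates in rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aftalion and Sandier which splits the
ground state energy of a rotating segregated Bose--Einstein condensate into a
perimeter term and a vortex term. The vortex energy is bounded from below, in
all rotation regimes at once, by averaging the circulation of the current over
all small circles and applying Plancherel's theorem. No vortex balls or Jacobian
estimates are needed. The interface energy is localised by filling in a single
disc. We also correct a constant and a degenerate case in the original statement.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with a rotating mixture of two Bose--Einstein condensates whose
mutual repulsion is strong enough to separate them. Simulations \cite{KT,MA} show
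that at moderate velocities each component occupies its own region and carries
its own vortices, while at high velocities the components form sheets. Aftalion
and Sandier \cite{AS} (see also \cite{Sa2}) computed the ground state energy
below the sheet regime. Our aim is a simpler proof of their main theorem.

Let $D\subset\R^2$ be a smooth bounded domain, let $\alpha\in(0,1)$, and set
$\alpha_1=\alpha$, $\alpha_2=1-\alpha$. For an angular velocity $\Om>0$ we write
$A=\Om x^\perp$, where $x^\perp=(-x_2,x_1)$, and $\nabla_A=\nabla-iA$. A ground
state is a minimizer of
\[
E(u)=\int_D\frac12|\nabla_Au|^2+W(|u_1|,|u_2|),\qquad
W(s)=\frac{(1-|s|^2)^2}{4\ep^2}+\frac{\delta-1}{2\ep^2}\,s_1^2s_2^2,
\]
in the set $\mathcal H$ of maps $u=(u_1,u_2)\in H^1(D,\C^2)$ such that
$\int_D|u_k|^2=\alpha_k|D|$ for $k=1,2$. The parameters $\delta$ and $\Om$ depend
on $\ep$, and we assume throughout that, as $\ep\to0$,
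\begin{equation}\label{standing}
1<\delta\le2,\qquad \te:=\frac{\ep}{\sqrt{\delta-1}}\to0,\qquad \te^2\Om\to0 .
\end{equation}
In particular $\ep\le\te$. The length $\te$ is both the width of the interface
and the size of a vortex core.

Without rotation the problem is of Modica--Mortola type, and its limit was
studied in \cite{AR,GR,GM}. The leading term of the energy is $\me\la$, where
\[
\me=\inf\Big\{\int_\R\frac12|U'|^2+W(U)\ :\ U(-\infty)=e_1,\ U(+\infty)=e_2\Big\},
\qquad \la=\min_{|\om|=\alpha|D|}\per_D(\om),
\]
and $e_1=(1,0)$, $e_2=(0,1)$. If the open set $\om_1$ achieves $\la$ and
$\om_2=D\setminus\overline{\om_1}$, we call $(\om_1,\om_2)$ a \emph{minimal
partition}.

The effect of rotation on a single condensate is described in \cite{Se,SS}. It
involves the functional
\[
J_\beta(j,\om)=\frac12\int_\om|j|^2+\frac1{2\beta}\int_\om|\curl j+2|,
\qquad j\in L^2(\om,\R^2),
\]
where the last integral is a total variation. For $\beta=0$ the last term is $0$
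if $\curl j+2=0$ and $+\infty$ otherwise. By strict convexity
$J_\beta(\cdot,\om_k)$ has a unique minimizer $j_{k,\beta}$, which we extend by
$0$ to $D$. Adding a gradient does not change the curl, so $j_{k,\beta}$ is
divergence-free in $\om_k$. Hence it is also the minimizer among divergence-free
fields, which is the definition used in \cite{AS}.

\begin{theo}\label{main}
Assume \eqref{standing}. Let $u$ minimize $E$ in $\mathcal H$, and let
$j_k=(iu_k,\nabla u_k)-A|u_k|^2$. In cases A and B below, every sequence
$\ep\to0$ has a subsequence along which $(|u_1|,|u_2|)$ converges weakly in
$BV(D)$ to $(\chi_{\om_1},\chi_{\om_2})$, for a minimal partition $(\om_1,\om_2)$.
\begin{description}
\item[A] If $\Om/\lte\to\beta\in[0,\infty)$, then along this subsequence
\begin{equation}\label{expA}
\min_{\mathcal H}E=\me\la+\Om^2\sum_{k=1}^2J_\beta(j_{k,\beta},\om_k)+o(\lte^2),
\end{equation}
and $j_k/\Om\rightharpoonup j_{k,\beta}$ in $L^2(D)$. When $\beta=0$, the
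convergence of the currents is asserted provided that either $\Om\to\infty$ or
the components of $\om_1$ and $\om_2$ are simply connected (as they are if $D$ is).
\item[B] If $\lte\ll\Om$ and $\Om\log(1/(\te\sqrt\Om))\ll1/\te$, then
$j_k/\Om\to0$ in $L^2(D)$ and
\begin{equation}\label{expB}
\min_{\mathcal H}E=\me\la+|D|\,\Om\log\frac1{\te\sqrt\Om}\,(1+o(1)).
\end{equation}
\item[C] If $1/\te\ll\Om\log(1/(\te\sqrt\Om))$, then
\begin{equation}\label{expC}
\min_{\mathcal H}E=|D|\,\Om\log\frac1{\te\sqrt\Om}\,(1+o(1)).
\end{equation}
\end{description}
\end{theo}

\begin{rem}
This is Theorem 1.1 of \cite{AS}. It differs from the statement printed in the
arXiv version in the following respects.

(i) There, \eqref{expB} and \eqref{expC} carry a factor $\frac12$ in front of
$|D|$. The correct factor is $1$: there are $\Om/\pi$ vortices per unit area,
and each costs $\pi\log(1/(\te\sqrt\Om))$. The lower bound derived in
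\cite[Section 3]{AS} also has the factor $1$.

(ii) The proviso for $\beta=0$ is absent there. Without it the assertion on the
currents can fail, see Remark~\ref{holes}. Also, $J_0$ is written there without
the factor $\frac12$, which changes neither its minimizer nor \eqref{expA}.

(iii) The hypothesis $\te\ll\ep$ printed there is a misprint for $\ep\ll\te$,
that is $\delta\to1$, which \eqref{standing} covers. The condition
$\te^2\Om\to0$ is the way cases B and C are read in the proof given there. We
have made explicit the passage to a subsequence, since minimal partitions need
not be unique.
\end{rem}

In cases A and B the interface energy is much larger than the vortex energy. As
in \cite{AS}, one must therefore show that very little of it lies away from the
interface. For $\rho:D\to\R_+^2$ let
$F(\rho,K)=\int_K\frac12|\nabla\rho|^2+W(\rho)$ and $F(\rho)=F(\rho,D)$.

\begin{theo}\label{loc}
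Assume \eqref{standing} and let $\rho=\rho_\ep\in\mathcal H$ take values in
$\R_+^2$. Then $F(\rho)\ge\me\la-C$. If moreover $F(\rho)\le\me\la+\Delta_\ep$
with $0\le\Delta_\ep\ll1/\te$, then along a subsequence
$\rho\to(\chi_{\om_1},\chi_{\om_2})$ in $L^2(D)$ for a minimal partition
$(\om_1,\om_2)$, and for every compact $K\subset\om_1\cup\om_2$ and small $\ep$,
\[
F(\rho,K)\le C_K(\Delta_\ep+1).
\]
\end{theo}

This is an interior version of \cite[Theorem 1.2]{AS}, with a bounded error in
place of a logarithmic one and with no $L^\infty$ hypothesis. The proof in
\cite{AS} combines a stability estimate for almost isoperimetric sets with an
estimate on the areas of level sets. Here we replace the phase function by a
constant in one small disc and apply the isoperimetric inequality to the result.
The phase function is the classical one \cite{St,Ba}. The use of the
isoperimetric profile for second order bounds is due, for scalar potentials, to
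Leoni and Murray \cite{LM}.

The main simplification concerns the vortices. The lower bounds of \cite{AS}
rest on the ball construction \cite{Je,Sa1} and the Jacobian estimate
\cite{JS,SS}, together with a rescaling argument in cases B and C. We use none of
these. The $L^2$ norm of the current controls a weighted mean square of its
circulations along all circles. After adding the flux of $A$, such a circulation
$Y$ is almost in $2\pi\Z$, so that $Y^2\ge2\pi|Y|$ up to a small error.
Integrating over centres and radii produces the logarithm with its sharp
constant. The mean square formula is a planar form of the decomposition of
Fefferman and de la Llave \cite{FL}, see also \cite{HS}, and combining it with the
integrality of charge is a familiar device for Coulomb systems. See \cite{HL} for
a related link between Coulomb energy and charge fluctuations in discs.

For the upper bound we keep the vortex lattices of \cite{SS} and the idea from
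\cite{AS} of filling each core with the other component. One construction serves
for the three cases. It requires neither the obstacle problem nor the analysis of
the one-dimensional minimizer in \cite{So}. Apart from textbook facts, we quote
only two results: the regularity of minimal partitions, and a gradient bound for
the Neumann heat semigroup, which is used only for the $BV$ estimate.

Section~\ref{sec:apriori} contains the a priori estimates. In
Section~\ref{sec:rot} we deduce Theorem~\ref{main} from Theorem~\ref{loc}, and
the latter is proved in Section~\ref{sec:loc}.

\section{A priori estimates}\label{sec:apriori}

From now on $\ep$ is small. The constants $c,C>0$ do not depend on $\ep$, but may
depend on fixed sets and test functions. We let
\[
N=\max(\Om,\lte),\qquad L=\log\frac1{\te\sqrt N},
\]
so that $L\to\infty$ and $L\le N$. In case A we have $N\le C\lte$ and
$L\sim\lte$. In cases B and C we have $N=\Om\gg L$. Thus the error allowed in
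Theorem~\ref{main} is always $o(NL)$.

Writing $\rho=(|u_1|,|u_2|)$, we have
\[
E(u)=F(\rho)+G(u)=\int_Df+\int_Dg,\qquad
f=\frac12|\nabla\rho|^2+W(\rho),\quad g=\frac12\sum_k\frac{|j_k|^2}{\rho_k^2},
\]
where quotients are $0$ when their denominator vanishes. Let $\sigma(s)$ be the
distance from $s\in\R_+^2$ to $\{e_1,e_2\}$. Since
$\te^2W\ge\frac14(1-|s|^2)^2+\frac12s_1^2s_2^2$, we have
\begin{equation}\label{coer}
\sigma(s)^2\le C\te^2W(s).
\end{equation}

\subsection{$L^\infty$ and $BV$ estimates}

The Neumann heat semigroup of a smooth bounded domain satisfies
$\|\nabla e^{t\Delta}v\|_1\le Ct^{-1/2}\|v\|_1$ for $0<t\le1$, see
\cite[Lemma 1.3]{Wi}. If $v$ is smooth and $\partial_\nu v=0$, then
$v=e^{\te^2\Delta}v-\int_0^{\te^2}e^{t\Delta}\Delta v\,dt$, and therefore
\begin{equation}\label{interp}
\|\nabla v\|_1\le C\big(\te\|\Delta v\|_1+\te^{-1}\|v\|_1\big).
\end{equation}

\begin{prop}\label{bv}
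Let $u$ be a minimizer. Assume that $E(u)+\Om\le C/\te$ and that
$\rho\to(\chi_{\om_1},\chi_{\om_2})$ in $L^2(D)$. Then $|u|\le2$ and
$\int_D|\nabla\rho|\le C$.
\end{prop}

\begin{proof}
The minimizer is smooth in $\overline D$. It solves $\nabla_A^2u_k=P_ku_k$ with
$\nu\cdot\nabla_Au_k=0$ on $\partial D$, where
\[
P_k=\frac{|u|^2-a_k}{\ep^2}+\frac{\rho_{3-k}^2}{\te^2},\qquad a_k=1+\ep^2\lambda_k,
\]
and $\lambda_1,\lambda_2$ are the Lagrange multipliers. Hence
\begin{equation}\label{rhoeq}
\tfrac12\Delta\rho_k^2=|\nabla_Au_k|^2+P_k\rho_k^2,\qquad\partial_\nu\rho_k^2=0 .
\end{equation}

\emph{The multipliers.} Integrate \eqref{rhoeq} and sum over $k$. Since
$\int|u|^2(|u|^2-1)=\int(|u|^2-1)^2$, we get
$|\alpha_1\lambda_1+\alpha_2\lambda_2|\le C/\te$. Next we use a domain variation,
as in \cite{LuM}. Fix $X\in C_c^\infty(D,\R^2)$ with $\int_{\om_1}\diver X=1$,
so that $\int_{\om_2}\diver X=-1$, and let $T_t=\mathrm{id}+tX$. Then
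\[
\nabla_A(u\circ T_t)=DT_t^{\mathsf T}(\nabla_Au)\circ T_t
+i\big(DT_t^{\mathsf T}A\circ T_t-A\big)\,u\circ T_t .
\]
So the derivative of $E(u\circ T_t)$ at $t=0$ is
$O(E(u)+\Om\sqrt{E(u)})=O(\te^{-3/2})$. By the equation, this derivative equals
$-\frac12\sum_k\lambda_k\int\rho_k^2\diver X$. Thus
$(1+o(1))\lambda_1-(1+o(1))\lambda_2=O(\te^{-3/2})$. The two relations give
$\te^2\lambda_k\to0$, and in particular $a_k\to1$.

\emph{The $L^\infty$ bound.} Let $z=\rho_1^2/a_1+\rho_2^2/a_2-1$. By \eqref{rhoeq},
\[
\frac12\Delta z=\frac{|u|^2z}{\ep^2}
+\sum_k\frac1{a_k}\Big(|\nabla_Au_k|^2+\frac{\rho_1^2\rho_2^2}{\te^2}\Big),
\qquad\partial_\nu z=0 .
\]
Testing with $z_+$ gives $z\le0$, hence $|u|\le2$. Integrating the equation gives
$\int|u|^2|z|\le C\ep^2/\te$. As $|z|\le1$ and
$|\{|u|<\frac12\}|\le C\ep^2/\te$, it follows that $\|z\|_1\le C\ep^2/\te$.

\emph{The $BV$ bound.} We have $P_1=a_1z/\ep^2+\kappa\rho_2^2/\te^2$, where
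$\kappa=1+\te^2(\lambda_2-\lambda_1)/a_2\to1$. For $\eta\in(0,1)$ let
$\varrho=(\rho_1^2+\eta^2)^{1/2}$. Since $|\nabla\varrho|\le|\nabla_Au_1|$,
equation \eqref{rhoeq} gives
\[
\Delta\varrho\ge\frac{P_1\rho_1^2}{\varrho}
\ge-\frac{C|z|}{\ep^2}+\frac{\rho_1^2\rho_2^2}{2\te^2\varrho}.
\]
As $\int\Delta\varrho=0$, we deduce that $\|\Delta\varrho\|_1\le C/\te$ and,
letting $\eta\to0$, that $\int\rho_1\rho_2^2\le C\te$. The function
$v=\varrho(\sqrt{a_1}-\varrho)$ then satisfies $\|\Delta v\|_1\le C/\te$ and
\[
\lim_{\eta\to0}\|v\|_1\le C\int_D\rho_1|a_1-\rho_1^2|
\le C\int_D\rho_1(|z|+\rho_2^2)\le C\te .
\]
By \eqref{interp}, $\int|\sqrt{a_1}-2\rho_1|\,|\nabla\rho_1|\le C$. This bounds
the integral of $|\nabla\rho_1|$ outside the set $\{\frac14<\rho_1<\frac34\}$.
That set has measure at most $C\te$ by \eqref{coer}, and
$\int|\nabla\rho_1|^2\le C/\te$, so the Cauchy--Schwarz inequality bounds the
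rest. The same argument applies to $\rho_2$.
\end{proof}

\subsection{The one-dimensional problem}

We call $\int\frac12|U'|^2+W(U)$ the \emph{action} of a path $U$. It does not
increase if we take the absolute values of the components, or if we project on
the unit disc. So in the definition of $\me$ we may restrict to paths in
$\Sigma=\{s\in\R_+^2:|s|\le1\}$.

\begin{lemm}\label{short}
Any $s\in\Sigma$ can be joined to a nearest well by a path in $\Sigma$ of duration
at most $2\te$ and action at most $C\te W(s)$. Moreover $c/\te\le\me\le C/\te$.
\end{lemm}

\begin{proof}
By symmetry let $s=r(\cos\theta,\sin\theta)$ with $0\le\theta\le\pi/4$. Move
radially to the unit circle in time $\ep$, then along the circle to $e_1$ in time
$\te$, both at constant speed. The action is at most
$C(1-r^2)^2/\ep+C\theta^2/\te$. Since $\sin\theta\le\sigma(s)$, the first claim
follows from \eqref{coer}. Taking $s=(1,1)/\sqrt2$ gives $\me\le C/\te$. Finally,
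the action of any path from $e_1$ to $e_2$ is at least
$\int\sqrt{2W(U)}|U'|\ge c\,\te^{-1}\int\sigma(U)|U'|\ge c/\te$.
\end{proof}

\begin{prop}\label{profile}
There is a path $U:\R\to\Sigma$ with action at most $\me+C\sqrt N$ such that
$U=e_1$ on $(-\infty,0]$ and $U=e_2$ on $[w,\infty)$, where $w=C\te L$.
\end{prop}

\begin{proof}
Take a path $V$ in $\Sigma$ from $e_1$ to $e_2$ with action $m'\le\me+1$, and let
$y(t)$ be its action on $(-\infty,t)$. If $e_1$ is a nearest well to $V(t)$, we
may replace the part of $V$ before time $t$ by the path of Lemma~\ref{short}.
This gives $\me\le C\te W(V(t))+m'-y(t)$. Arguing in the same way for $e_2$, we
find that for all $t$
\[
\min(y,m'-y)\le1+C\te W(V).
\]
By \eqref{coer}, the set $\{\te W\le\sqrt N\}$ lies within $o(1)$ of the wells.
So there are times $t_1<t_2$ such that $V(t_k)$ is in this set and near $e_k$,
while $\te W(V)>\sqrt N$ on $(t_1,t_2)$. On this interval
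$\te y'\ge\te W(V)\ge c\,(\sqrt N+\min(y,m'-y))$. Integrating,
\[
t_2-t_1\le C\te\log(1+m'/\sqrt N)\le C\te L .
\]
Keep $V$ on $(t_1,t_2)$, join its ends to the wells by Lemma~\ref{short} at a
cost $C\sqrt N$, and translate.
\end{proof}

\subsection{Minimal partitions}\label{sec:part}

By \cite{GMT,Gr}, the interface $\gamma=D\cap\partial\om_1$ of a minimal partition
is a finite union of smooth curves of constant curvature, with disjoint closures,
which meet $\partial D$ only at their endpoints and do so orthogonally. In
particular $\om_1$ and $\om_2$ are Lipschitz. None of the curves is a full
circle: sliding it until it touched $\partial D$ or another curve would produce
a minimal partition violating this description.

We also need the classical bound
\begin{equation}\label{iso}
\per_D(S)\ge\la-C\big||S|-\alpha|D|\big|\qquad\text{for all measurable }S\subset D .
\end{equation}
If it failed, there would be sets $S_n$ with $\per_D(S_n)<\la-n\eta_n$, where
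$\eta_n=||S_n|-\alpha|D||$. A subsequence converges in $L^1$ to a set $S$ of area
$\alpha|D|$. Choose $X\in C_c^\infty(D,\R^2)$ with $\int_S\diver X\neq0$. Moving
$S_n$ by the flow of $X$ for a time $O(\eta_n)$ restores the area $\alpha|D|$ and
changes the perimeter by $O(\eta_n)$. This contradicts the definition of $\la$.

\section{Ground states under rotation}\label{sec:rot}

\subsection{Upper bound}

\begin{prop}\label{upper}
For any minimal partition $(\om_1,\om_2)$, the minimum of $E$ is at most the
right-hand side of \eqref{expA} in case A, and at most the right-hand side of
\eqref{expB} in cases B and C.
\end{prop}

\begin{proof}
Let $b_1,b_2\in C_c^\infty(\R^2,\R^2)$ be fixed, with $b_1=b_2=0$ in cases B and
C, and let $\mu_k=\curl b_k+2$. We shall prove that
\begin{equation}\label{up}
\min_{\mathcal H}E\le\me\la+\sum_k\int_{\om_k}
\Big(\frac{\Om^2}2|b_k|^2+\frac{\Om L}2|\mu_k|\Big)+o(NL).
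\end{equation}
This is the claim in cases B and C. It is also the claim if $\beta=0$, since then
$\Om^2+\Om L=o(NL)$.

If $\beta>0$ the claim follows because $J_\beta(j,\om_k)$ can be approached by
smooth fields. Indeed, take a fine partition of unity $(\zeta_i)$ on
$\overline{\om_k}$. On $\supp\zeta_i$, translate $j$ so that only its values in
$\om_k$ are used, and mollify, to get $j^i$. Then $b=\sum\zeta_ij^i$ tends to $j$
in $L^2(\om_k)$, and
\[
\curl b+2=\sum_i\zeta_i(\curl j^i+2)+\sum_i\np\zeta_i\cdot(j^i-j).
\]
The last sum tends to $0$ in $L^2$, so
$\limsup J_\beta(b,\om_k)\le J_\beta(j,\om_k)$.

\emph{The phases.} If $\beta=0$ we take $\varphi_k=0$ and use no vortices.
Otherwise let $M=\max_k\|\mu_k\|_\infty$, fix a disc $B_0\supset\overline D$, and
cover it by the squares $Q$ of a grid of step $h=(2\pi/(M\Om))^{1/2}$. Denote
their centres by $x_Q$. We choose degrees $n_{k,Q}\in\{0,\pm1\}$ as follows. In
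cases B and C they are all equal to $1$. In case A we require that $n_{k,Q}=0$
when $\dist(Q,\gamma)\le h$, and that
\begin{equation}\label{degrees}
M\sum_Qn_{k,Q}\chi_Q\rightharpoonup\mu_k,\qquad
M\sum_Q|n_{k,Q}|\chi_Q\rightharpoonup|\mu_k|\qquad\text{in }L^2(B_0).
\end{equation}
To achieve this, group the squares in blocks of side about $\sqrt h$, and in each
block give the sign of $\mu_k$ to a fraction $|\mu_k|/M$ of them, with $\mu_k$
evaluated at the centre of the block. In cases B and C, \eqref{degrees} holds
with equality.

The field $H(x)=x^\perp|x|^{-2}(1-4|x|^2/h^2)_+$ satisfies
$\curl H=2\pi\delta_0-8h^{-2}\chi_{B(0,h/2)}$. Let
$\nu_k=8h^{-2}\sum_Qn_{k,Q}\chi_{B(x_Q,h/2)}$. Its mean on $Q$ is
$\Om Mn_{k,Q}$. By the Poincar\'e inequality on each square,
\[
\|\nu_k-\Om\mu_k\|_{H^{-1}(B_0)}\le C\Om h
+\Om\Big\|M\sum_Qn_{k,Q}\chi_Q-\mu_k\Big\|_{H^{-1}(B_0)} .
\]
The last term is $o(\Om)$ in case A and $0$ in cases B and C. So there is $\xi_k$
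with $\curl\xi_k=\nu_k-\Om\mu_k$ in $B_0$ and $\|\xi_k\|_2^2=o(NL)$. Set
\[
R_k=\Om b_k+\xi_k+\sum_Qn_{k,Q}H(\cdot-x_Q).
\]
Then $\curl(A+R_k)=2\pi\sum_Qn_{k,Q}\delta_{x_Q}$. Hence $A+R_k=\nabla\varphi_k$,
where $e^{i\varphi_k}$ is well defined away from the vortices. In cases B and C
we take $\varphi_1=\varphi_2$.

\emph{The moduli.} Prolong the arcs of $\gamma$ slightly outside $\overline D$.
Let $d_\gamma$ be the signed distance to them, negative in $\om_1$, and truncated
at a small fixed level. As the arcs are transversal to $\partial D$, the curve
$D\cap\{d_\gamma=t\}$ has length $\la+O(|t|)$. With $U$ and $w$ from
Proposition~\ref{profile}, let
\[
\rho=U(d_\gamma-t),\qquad|t|\le C_0(w+\te^2\Om),
\]
where $C_0$ and $t$ will be chosen below. By the coarea formula,
\[
F(\rho)\le(\me+C\sqrt N)\big(\la+C(w+\te^2\Om)\big)\le\me\la+CN .
\]

Let $v=(\rho_1e^{i\varphi_1},\rho_2e^{i\varphi_2})$, and let $D'$ be $D$ minus the
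discs of radius $\te$ centred at the vortices. We have $\rho_k\le1$, and $\rho_k$
vanishes outside an $o(1)$-neighbourhood of $\om_k$. By \eqref{degrees}, the
squares with $n_{k,Q}\ne0$ which meet this neighbourhood number at most
$\frac\Om{2\pi}(\int_{\om_k}|\mu_k|+o(1))$. For each of them,
$\frac12\int_{|x|>\te}|H|^2\le\pi L+C$. The cross term between $\Om b_k$ and the
translates of $H$ is $O(\Om^{3/2}\|b_k\|_\infty)$, because $\|H\|_1\le Ch$.
Therefore
\begin{equation}\label{phase}
\frac12\int_{D'}\rho_k^2|\nabla\varphi_k-A|^2
\le\int_{\om_k}\Big(\frac{\Om^2}2|b_k|^2+\frac{\Om L}2|\mu_k|\Big)+o(NL).
\end{equation}
If $\beta=0$, this holds because the left-hand side is $O(\Om^2)$.

\emph{The cores.} Let $\vartheta$ equal $\pi/2$ on $B(0,\te)$ and $0$ outside
$B(0,2\te)$, with $|\nabla\vartheta|\le C/\te$. In each core $B(x_Q,2\te)$ with
$(n_{1,Q},n_{2,Q})\neq(0,0)$, set
\[
u=\cos\vartheta(x-x_Q)\,v+\sin\vartheta(x-x_Q)\,e^{iA(x_Q)\cdot x}(-\rho_2,\rho_1),
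\]
and let $u=v$ elsewhere. The two vectors on the right are orthogonal in $\C^2$.
In cases B and C this is because $\varphi_1=\varphi_2$. In case A it is because
$\rho_1\rho_2=0$ in the cores, since $|t|+w\ll h$. Hence $|u|=|\rho|$, and in a
core we have
\[
W(|u_1|,|u_2|)\le W(\rho)+C\te^{-2},\qquad
|\nabla_Au|\le C(|\nabla\rho|+\te^{-1})+\sum_k|\Om b_k+\xi_k| .
\]
Here we used that $|A-A(x_Q)|\le1/\te$, and that $|H|\le1/\te$ where
$\cos\vartheta\ne0$. The integral of $|\nabla\rho|^2$ over a core is at most
$C\te\int_\R|U'|^2\le C$. There are $O(\Om)$ cores, so altogether they add
$o(NL)$ to the energy. With \eqref{phase}, this shows that $E(u)$ is bounded by
the right-hand side of \eqref{up}.

\emph{The constraints.} Let $q$ be the mean of $|u|^2$ over $D$. Then
$1-Cw\le q\le1$ and
\[
q^{-1}\int_D|u_1|^2=\alpha|D|+\la t+O(t^2+w+\te^2\Om).
\]
The left-hand side is continuous in $t$. So if $C_0$ is large it equals
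$\alpha|D|$ for some admissible $t$, and then $u/\sqrt q\in\mathcal H$. Since
$\int(q-|u|^2)^2\le\int(1-|u|^2)^2$, we have
\[
E(u/\sqrt q)\le q^{-2}E(u)\le E(u)+Cw(\te^{-1}+NL)=E(u)+o(NL).
\]
This proves \eqref{up}.
\end{proof}

\subsection{Circulation on circles}

In the rest of this section $u$ is a minimizer, and
\[
p=\frac{j_1+j_2}{|u|},
\]
extended by $0$ outside $D$. By the Cauchy--Schwarz inequality, $|p|^2\le2g$. For
a vector field $v$, let $\Gamma_rv(x)=\int_{\partial B(x,r)}v\cdot\tau$ be its
counterclockwise circulation. We set $Y_r=\Gamma_r(p+A)=\Gamma_rp+2\pi\Om r^2$.

\begin{lemm}\label{planch}
For all $v\in L^2(\R^2,\R^2)$,
\[
\int_0^\infty\!\!\int_{\R^2}|\Gamma_rv(x)|^2\,\frac{dx\,dr}{2\pi^2r^3}\le\|v\|_2^2 .
\]
\end{lemm}

\begin{proof}
Let $\mathsf J_0,\mathsf J_1$ be the Bessel functions. The Fourier transform of
$\Gamma_rv$ at $\xi$ is
$2\pi ir\,\mathsf J_1(r|\xi|)\,\hat v(\xi)\cdot\xi^\perp/|\xi|$. Since
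$(\mathsf J_0^2+\mathsf J_1^2)'=-2\mathsf J_1^2/t$, we have
$\int_0^\infty\mathsf J_1(t)^2\,dt/t=\frac12$. Now apply Plancherel's theorem.
\end{proof}

\begin{lemm}\label{quant}
There is $c_0>0$ such that, for $r\ge\te$ and almost every $x$ with
$\mathcal C=\partial B(x,r)\subset D$,
\begin{equation}\label{good}
\te\int_{\mathcal C}f\le c_0\quad\Longrightarrow\quad
\dist(Y_r(x),2\pi\Z)\le C\te\int_{\mathcal C}\sqrt{fg}.
\end{equation}
Consequently, $\dist(Y_r(x),2\pi\Z)\le C\te\int_{\mathcal C}(f+g)$ whether or not
$\te\int_{\mathcal C}f\le c_0$.
\end{lemm}

\begin{proof}
Write $\sigma=\sigma(\rho)$. By \eqref{coer},
\[
\max_{\mathcal C}\sigma^2\le\frac1{2\pi r}\int_{\mathcal C}\sigma^2
+2\int_{\mathcal C}\sigma|\nabla\rho|\le C\te\int_{\mathcal C}f .
\]
So if $c_0$ is small, $\rho$ stays on $\mathcal C$ within $\frac14$ of one well,
say $e_1$. Then $A+j_1/\rho_1^2$ is the gradient of the phase of $u_1$, and its
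circulation lies in $2\pi\Z$. Moreover, as $|j_k|\le\rho_k\sqrt{2g}$ and
$\rho_2\le\sigma$,
\[
\Big|p-\frac{j_1}{\rho_1^2}\Big|
\le|j_1|\,\Big|\frac1{|u|}-\frac1{\rho_1^2}\Big|+\frac{|j_2|}{|u|}
\le C\sigma\sqrt g\le C\te\sqrt{fg}.
\]
This proves \eqref{good}. The last assertion follows since the distance to
$2\pi\Z$ is at most $\pi$.
\end{proof}

We combine the two lemmas by means of the elementary inequality
\begin{equation}\label{integer}
Y^2\ge2\pi|Y|-2\pi\dist(Y,2\pi\Z),\qquad Y\in\R .
\end{equation}

\begin{prop}\label{lower}
Let $b\in C_c^\infty(D,\R^2)$ and $\zeta\in C_c^\infty(D)$ with $|\zeta|\le1$, and
let $K\subset D$ be a compact neighbourhood of $\supp\zeta$. Then
\begin{equation}\label{low}
\Big(\|p-\Om b\|_2+\frac{C\Om}{\sqrt N}\Big)^2
\ge(L-\log L)\int_D\big(2\Om\zeta-\np\zeta\cdot p\big)
-\frac{C\|p\|_2}{\sqrt N}-\frac CL\int_K(f+g).
\end{equation}
\end{prop}

\begin{proof}
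Consider the measure $d\mathfrak m=dx\,dr/(2\pi^2r^3)$ on the set where
$x\in\supp\zeta$ and $\te L<r<N^{-1/2}$. The corresponding circles lie in $K$, and
$\int dr/r=L-\log L$ over this range. We have
\[
Y_r-\Gamma_r(p-\Om b)=\Om\int_{B(x,r)}(2+\curl b)=O(\Om r^2),
\]
and this function has norm at most $C\Om/\sqrt N$ in $L^2(\mathfrak m)$. By
Lemma~\ref{planch}, the left-hand side of \eqref{low} is therefore at least
$\int Y_r^2\,d\mathfrak m$. By \eqref{integer},
\[
\int Y_r^2\,d\mathfrak m\ge2\pi\int\zeta Y_r\,d\mathfrak m
-2\pi\int\dist(Y_r,2\pi\Z)\,d\mathfrak m .
\]
Since $Y_r=(2\Om+\curl p)*\chi_{B(0,r)}$, an integration by parts gives
\[
\int\zeta Y_r\,dx
=\pi r^2\Big(\int_D\big(2\Om\zeta-\np\zeta\cdot p\big)+O(r\|p\|_2)\Big).
\]
By Lemma~\ref{quant} and Fubini's theorem,
\[
\int_{\supp\zeta}\dist(Y_r,2\pi\Z)\,dx\le C\te r\int_K(f+g).
\]
Integrating these two estimates in $r$ yields \eqref{low}.
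\end{proof}

\subsection{Lower bound and convergence}

Proposition~\ref{upper} gives $E(u)\le\me\la+CNL$. In cases A and B we have
$NL\ll1/\te$, so Theorem~\ref{loc} applies. Along a subsequence,
$\rho\to(\chi_{\om_1},\chi_{\om_2})$ in $L^2$ for a minimal partition, and
\begin{equation}\label{bounds}
\|p\|_2^2\le2G(u)\le CNL,\qquad\int_K(f+g)\le C_KNL
\end{equation}
for compact $K\subset\om_1\cup\om_2$. By Proposition~\ref{bv}, $|u|\le2$ and the
convergence of $\rho$ is weak in $BV$. In case C we have $E(u)\le CNL$, so
\eqref{bounds} holds for every compact $K\subset D$.

\subsubsection*{Cases B and C}
Here $N=\Om$ and $\|p\|_2\le C\sqrt{\Om L}=o(\Om)$. With $b=0$, \eqref{low} and
\eqref{bounds} give
\[
\big(\sqrt{2G(u)}+C\sqrt\Om\big)^2\ge2\Om L\Big(\int_D\zeta-o(1)\Big).
\]
We may choose $\zeta$ so that $\int\zeta$ is arbitrarily close to $|D|$. Hence
$G(u)\ge|D|\Om L(1-o(1))$. Together with $F(\rho)\ge\me\la-C$ and
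Proposition~\ref{upper}, this proves \eqref{expB} and \eqref{expC}. In case B we
also have $\|j_k\|_2^2\le8G(u)=o(\Om^2)$.

\subsubsection*{Case A}
We have $G(u)\le C\Om^2$. For $\beta>0$ this is \eqref{bounds}, and for $\beta=0$
it follows from $E(u)\le E(\rho)$. Along a further subsequence,
$p/\Om\rightharpoonup j$ in $L^2(D)$. Since $|j_k|\le\rho_k\sqrt{2g}$, the fields
$j_k/\Om$ are bounded in $L^2$, and the convergence of $\rho$ gives
\[
\|j_1\|_{L^1(\om_2)}+\|j_2\|_{L^1(\om_1)}+\|j_1+j_2-p\|_{L^1(D)}=o(\Om).
\]
Thus $j_k/\Om\rightharpoonup\chi_{\om_k}j$. It remains to prove \eqref{expA} and
to identify $j$.

\emph{Suppose that $\beta>0$.} Take $\zeta$ supported in $\om_1\cup\om_2$, divide
\eqref{low} by $\Om^2$ and expand the square. By \eqref{bounds},
\[
\liminf\frac{2G(u)}{\Om^2}\ge\int_D\big(2j\cdot b-|b|^2\big)
+\frac1\beta\int_D\big(2\zeta-\np\zeta\cdot j\big).
\]
The supremum of the right-hand side over $b$ and $\zeta$ is
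$2\sum_kJ_\beta(j,\om_k)$. On the other hand, Proposition~\ref{upper} and the bound
$F(\rho)\ge\me\la-C$ give
$\limsup G(u)/\Om^2\le\sum_kJ_\beta(j_{k,\beta},\om_k)$. Hence $j=j_{k,\beta}$ in
$\om_k$, and \eqref{expA} holds.

\emph{Suppose that $\beta=0$.} Then $\me\la-C\le E(u)\le\me\la+o(L^2)$, which is
\eqref{expA}. Theorem~\ref{loc} now gives $\int_K(f+g)=o(L^2)$ for compact
$K\subset\om_1\cup\om_2$.

We claim that $\curl j+2=0$ in $\om_1\cup\om_2$. We may assume that either
$\Om\ge c$ or $\Om\to0$. If $\Om\ge c$, take $b=0$ and divide \eqref{low} by
$\Om L$. This gives $\int(2\zeta-\np\zeta\cdot j)\le0$ for all $\zeta$ supported in
$\om_1\cup\om_2$, which is the claim.

If $\Om\to0$, fix $K$ and $r$, and consider the centres $x$ with
$B(x,r)\subset K$. On this set $\|Y_r\|_2\le C\Om$. The centres for which the
hypothesis in \eqref{good} fails have measure at most $C\te F(\rho,K)=o(1)$, so
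they contribute $o(\Om)$ to $\int|Y_r|$. By \eqref{good} and \eqref{integer}, the
other centres contribute at most $C\te\sqrt{F(\rho,K)G(u)}+C\Om^2=o(\Om)$. Hence
$\Gamma_r(j+x^\perp)=0$ at almost all the centres considered. Dividing by $r^2$
and letting $r\to0$ proves the claim.

Finally we compare $u$ with maps having the same moduli. Pick a point $c_i$ in each
bounded component of $\R^2\setminus\overline D$. As $\gamma$ contains no closed
curve, every hole of $\om_k$ contains one of these points. So the curl-free field
$j_{k,0}+x^\perp$ can be written in $\om_k$ as
\[
\nabla\psi_k+\sum_it_{k,i}\nabla\arg(x-c_i),\qquad\psi_k\in H^1(\om_k),
\]
and we take $t_{k,i}=0$ if the components of $\om_k$ are simply connected. Let
$\tilde\psi_k\in C^\infty(\overline D)$ approximate $\psi_k$ in $H^1(\om_k)$, and set
\[
\tilde u_k=\rho_k\,e^{i\Om\tilde\psi_k}\prod_i
\Big(\frac{x-c_i}{|x-c_i|}\Big)^{\lfloor\Om t_{k,i}\rfloor}.
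\]
By minimality, $G(u)\le G(\tilde u)$. Under either alternative of the proviso in
Theorem~\ref{main}, $\lfloor\Om t_{k,i}\rfloor/\Om\to t_{k,i}$. Letting $\ep\to0$
and then $\tilde\psi_k\to\psi_k$, we obtain
\[
\sum_kJ_0(j,\om_k)=\frac12\|j\|_2^2\le\liminf\frac{G(u)}{\Om^2}
\le\sum_kJ_0(j_{k,0},\om_k).
\]
So $j=j_{k,0}$ in $\om_k$. This completes the proof of Theorem~\ref{main}.\qed

\begin{rem}\label{holes}
The proviso cannot be dropped. Suppose that $\Om\to0$ and that a component of
$\om_k$ has a hole, as happens when $D$ is an annulus and $\alpha$ is small. The
argument given above for $\Om\to0$ applies equally to the translates of any fixed
smooth closed curve in $\om_k$. So all circulations of $j+x^\perp$ vanish. But
$j_{k,0}=\np\Psi$, where $-\Delta\Psi=2$ in $\om_k$ and $\Psi=0$ on
$\partial\om_k$. Since $\Psi\ge0$, the circulation of $j_{k,0}+x^\perp$ around the
hole is at least twice the area of the hole. Thus $j\neq j_{k,0}$ in $\om_k$.
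\end{rem}

\section{Localisation of the interface energy}\label{sec:loc}

We now prove Theorem~\ref{loc}. We may assume that $F(\rho)\le C/\te$, since
otherwise there is nothing to prove.

\subsection{The phase function}

For $s\in\Sigma$, let $d(s)$ be the infimum of the actions of the paths in
$\Sigma$, of any finite duration, from $e_2$ to $s$. Then $d(e_2)=0$ and
$d(e_1)\ge\me$. Running along a segment at a suitable constant speed shows that
$|d(s)-d(s')|\le|s-s'|\max_{[s,s']}\sqrt{2W}$. Define
\[
\rho^*=\frac{\rho}{\max(1,|\rho|)},\qquad
\phi=\min\Big(\frac{d(\rho^*)}{\me},1\Big),\qquad
f_+=\frac{(|\rho|^2-1)_+^2}{4\ep^2}.
\]
Since $|\nabla\rho^*|\le|\nabla\rho|$ and $W(\rho^*)\le W(\rho)-f_+$, we have
\begin{equation}\label{mm}
\me|\nabla\phi|\le\sqrt{2W(\rho^*)}\,|\nabla\rho|\le f-f_+ .
\end{equation}
Let $\chi$ be the characteristic function of $\{\rho_1>\rho_2\}$, so that
$(\chi,1-\chi)$ is a nearest well to both $\rho$ and $\rho^*$. Lemma~\ref{short}
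and \eqref{coer} give
\begin{equation}\label{close}
|\phi-\chi|\le C\te^2f,\qquad|\rho_1^2-\chi|\le\big||\rho|^2-1\big|+C\te^2f .
\end{equation}

\subsection{An isoperimetric lower bound}

\begin{lemm}\label{isolem}
There are constants $C_1,C$ such that for every $\psi\in BV(D,[0,1])$,
\begin{equation}\label{isopsi}
\me\int_D|\nabla\psi|\ge\me\la-C_1\me\|\psi-\phi\|_1-\frac12\int_Df_+-C .
\end{equation}
\end{lemm}

\begin{proof}
We have $\int\rho_1^2=\alpha|D|$ and
$\int_0^1\|\chi_{\{\psi>t\}}-\chi\|_1\,dt=\|\psi-\chi\|_1$. So the coarea formula
and \eqref{iso} give
\[
\int_D|\nabla\psi|\ge\la-C_1\big(\|\psi-\phi\|_1+\|\phi-\chi\|_1
+\|\chi-\rho_1^2\|_1\big).
\]
As $|\rho|^2$ has mean $1$, $\int||\rho|^2-1|=2\int(|\rho|^2-1)_+$. By
\eqref{close}, the last two norms therefore add up to at most
$C\te+2\int(|\rho|^2-1)_+$. Multiply by $\me\le C/\te$ and use
\[
2C_1\me(|\rho|^2-1)_+\le\tfrac12f_++C\ep^2\me^2\le\tfrac12f_++C.\qedhere
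\]
\end{proof}

\subsection{Proof of Theorem~\ref{loc}}

Taking $\psi=\phi$ in \eqref{isopsi} and using \eqref{mm} gives
$F(\rho)\ge\me\la-C$.

Assume now that $F(\rho)\le\me\la+\Delta_\ep$ with $\Delta_\ep\ll1/\te$. By
\eqref{mm}, $\int|\nabla\phi|\le\la+o(1)$, so $\phi$ converges in $L^1$ along a
subsequence. By \eqref{close} and \eqref{coer}, $\phi-\chi\to0$ in $L^1$ and
$\rho-(\chi,1-\chi)\to0$ in $L^2$. Hence the limit of $\phi$ is the characteristic
function of a set of area $\alpha|D|$ and perimeter at most $\la$. This set
defines a minimal partition $(\om_1,\om_2)$, and
$\rho\to(\chi_{\om_1},\chi_{\om_2})$ in $L^2$.

By a covering argument, it suffices to bound the energy near a point $x_0$, say of
$\om_1$. (In $\om_2$, exchange the values $0$ and $1$ below.) Fix $r_0$ such that
$C_1r_0\le\frac12$ and the closed disc $\overline B(x_0,2r_0)$ lies in $\om_1$. By
\eqref{mm} and the lower semicontinuity of the total variation,
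\[
F(\rho,B(x_0,2r_0))\le F(\rho)
-\me\int_{D\setminus\overline B(x_0,2r_0)}|\nabla\phi|=o(\me).
\]
So there is a disc $B=B(x_0,r)$, with $r\in(r_0,2r_0)$ depending on $\ep$, such that
\[
\int_{\partial B}|\nabla\phi|\le\frac1{\me}\int_{\partial B}f\to0,
\qquad\int_{\partial B}(1-\phi)\to0 .
\]
Then $\phi\to1$ uniformly on $\partial B$. By \eqref{close} we get
$1-\phi\le C\te^2f$ on $\partial B$, and thus $\me\int_{\partial B}(1-\phi)\to0$.

Let $\psi=1$ in $B$ and $\psi=\phi$ in $D\setminus B$. By \eqref{mm},
\[
\me\int_D|\nabla\psi|\le\int_{D\setminus B}(f-f_+)+o(1).
\]
The divergence theorem applied to $(1-\phi)(x-x_0)$ gives
\[
\me\|\psi-\phi\|_1\le\frac{r\me}2\Big(\int_{\partial B}(1-\phi)
+\int_B|\nabla\phi|\Big)\le r_0\int_B(f-f_+)+o(1).
\]
We insert both bounds in \eqref{isopsi} and use $C_1r_0\le\frac12$. This yields
\[
\int_{D\setminus B}(f-f_+)\ge\me\la-\frac12\int_B(f-f_+)-\frac12\int_Df_+-C,
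\]
and hence $F(\rho,D\setminus B)\ge\me\la-\frac12F(\rho,B)-C$. Adding $F(\rho,B)$ to
both sides, we conclude that $F(\rho,B(x_0,r_0))\le F(\rho,B)\le2\Delta_\ep+C$.\qed

\end{document}
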